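\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\M}{\overline{\mathcal{M}}}

\begin{document}
\title{The Fukaya Algebra over $\Z$ from Disks in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Rabah's theorem that a closed, relatively spin Lagrangian in a closed symplectic manifold has a curved, gapped, filtered $A_\infty$-algebra over the integral Novikov ring. A single embedding into projective space regularizes all moduli spaces of disks at once. Equivariant Hilbert schemes make their Euler classes integral, and cellular approximation turns these classes into operations on the Morse complex.
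\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a closed, connected, relatively spin Lagrangian in a closed symplectic manifold $(X,\omega)$. Fukaya-Oh-Ohta-Ono \cite{FOOO09} associated to $L$ a filtered $A_\infty$-algebra with rational coefficients. The denominators come from sphere bubbles with automorphisms. They were removed in \cite{FOOO13} for spherically positive $X$, and by Rabah \cite{Rab24} in general; see also the sequel \cite{Rab26}.

Rabah gives moduli spaces of disks joined by Morse trajectories global Kuranishi charts in the style of \cite{AMS21}. He smooths these charts by Lashof's theorem, matches them along their boundaries by stabilization and group enlargement, and applies the Fukaya-Ono-Parker perturbations of \cite{BX22a,BX22b}. Our proof needs none of these steps.

Fix an $\omega$-compatible almost complex structure $J$ and a Morse-Smale pair $(f,g)$ on $L$. Let $CM(f;\Z)$ be the Morse cochain complex, and put
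\[
\Lambda=\Big\{\sum_i a_iT^{\lambda_i}e^{n_i}: a_i,n_i\in\Z,\ \lambda_i\geq0,\ \lambda_i\to\infty\Big\},\qquad CM(f;\Lambda)=CM(f;\Z)\otimes\Lambda,
\]
where $\deg T=0$ and $\deg e=2$. Let $\M_{k+1}(\beta)$ be the space of stable $J$-holomorphic disks of class $\beta\in H_2(X,L;\Z)$ with boundary marked points $z_0,\dots,z_k$. The classes of such disks generate a monoid $\G$. By Gromov compactness, $\G$ has finitely many elements below any area bound.

\begin{theorem}\label{main}
Virtual counts of $\M_{k+1}(\beta)$ define maps $m_{k,\beta}:CM(f;\Z)^{\otimes k}\to CM(f;\Z)$ of degree $2-k-\mu(\beta)$, for $k\geq0$ and $\beta\in\G$, such that
\[
m_k=\sum_\beta m_{k,\beta}T^{\omega(\beta)}e^{\mu(\beta)/2}
\]
is a curved, gapped, filtered $A_\infty$-algebra structure on $CM(f;\Lambda)$. In particular, its truncations are $A_{n,K}$-structures which extend to an $A_\infty$-structure. Moreover:
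\begin{enumerate}
\item $m_{0,0}=0$, $m_{1,0}$ is the Morse differential, and $m_{2,0}$ induces the cup product.
\item Suppose that $\beta\neq0$ is not a sum of two non-zero elements of $\G$, and that $\M_1(\beta)$ consists of regular disks with smooth domain. Then $m_{0,\beta}$ is a cocycle Poincar\'e dual to $(ev_0)_*[\M_1(\beta)]$.
\end{enumerate}
\end{theorem}

\begin{remark}
The Morse differential by itself is a gapped $A_\infty$-structure, so the content of the theorem, here as in \cite{Rab24}, is that the operations count disks. Our counts are Euler numbers of Kuranishi charts for $\M_{k+1}(\beta)$, modified over the disks with automorphisms (Theorems \ref{thick} and \ref{integral}). Independence of choices is not part of Rabah's theorem and we do not prove it. Nor do we compare our integers with his.
\end{remark}

The proof has three ingredients.

\subsection{One thickening for all energies}
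We embed $(X,L)$ in $(\CP^N,\RP^N)$ so that $J$ extends to an almost complex structure $J_1$ which is $C^1$-close to the standard one. One integration by parts shows that \emph{every} $J_1$-holomorphic disk is regular. These disks form the thickenings, and the boundary of a thickening is exactly a union of fibre products of smaller ones.

The model is Kontsevich's treatment of projective hypersurfaces \cite{Kon95}. Enlarging the target to gain regularity is Gromov's graph trick, used in \cite{AMS21}. The embedding is an elementary variant of those in \cite{Don96,BU00,MPS02}.

\subsection{Integral Euler classes}
Regularity persists as $J_1$ is deformed to the standard structure, so the thickenings are homeomorphic to open sets in spaces of algebraic disks. There we replace each quotient $W/\Gamma$ by the Hilbert scheme of $\Gamma$-orbits \cite{IN96}. The obstruction orbibundle becomes an ordinary vector bundle, and the exceptional set has real codimension at least two.

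The idea that complex polynomials in the normal directions give integrality is due to Fukaya-Ono \cite{FO01}, and was developed in \cite{Par13,BX22b}. Abouzaid-Bai \cite{AB24} combine it with resolution of singularities. Our version needs no transversality on orbifolds and no Whitney stratification.

\subsection{Cellular approximation}
The Morse complex is a cellular complex. We make the evaluation maps cellular by attaching collars, in the manner of \cite{BV73} and the outer collars of \cite{BX22a}. The $A_\infty$-relations are then Stokes' formula. No choice is ever revised, so no limit over $(n,K)$ is needed.

\subsection{Organization and conventions}
\textbf{Section 2} constructs the thickenings, \textbf{Section 3} removes their isotropy, and \textbf{Section 4} makes them cellular. \textbf{Section 5} proves Theorem \ref{main}. \textbf{Appendix A} states the standard results that we use.

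An \emph{index} is a pair $\alpha=(k,\beta)$ with $k\geq0$ and $\beta\in\G$, other than $(0,0)$ and $(1,0)$. Put $d_\alpha=\mu(\beta)+k-2$. A \emph{splitting} of $\alpha$ is a triple $(\alpha_1,i,\alpha_2)$ with $k_1+k_2=k+1$, $\beta_1+\beta_2=\beta$ and $1\leq i\leq k_1$. Its sign is
\[
\epsilon=(-1)^{i-1+k_2(k_1-i)}.
\]
We write $\times_i$ for the fibre product of $ev_i$ on the first factor with $ev_0$ on the second. We call $ev_1,\dots,ev_k$ the \emph{inputs}.

Let $\hbar$ be a positive lower bound for the areas in $\G\setminus\{0\}$. The number $k-1+2\omega(\beta)/\hbar$ is at least $1$ and is additive under splittings. All inductions are on this number.

A choice of structure for every index is \emph{multiplicative} if on each boundary face it is given by a specified associative formula in terms of the two factors. By associativity, the earlier choices determine a structure on the whole boundary. So a multiplicative choice exists whenever structures on the boundary extend to the interior.

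\section{A Thickening of the Moduli Spaces of Disks}

For an orbibundle $E$ and a point $y$ with isotropy group $\Gamma_y$, let $\check E_y\subset E_y$ be the sum of the non-trivial irreducible subrepresentations.

\begin{definition}
$E$ is \emph{normally complex} if each $\check E_y$ has a $\Gamma_y$-invariant complex structure, and around each $y$ there is an equivariant trivialization with fibre $E_y$ which is complex linear on every $\check E_{y'}$. A map of such bundles is \emph{normally linear} if it is equivariant and is complex linear on every $\check E_y$.
\end{definition}

The goal of this section is the following.

\begin{theorem}\label{thick}
There are an embedding $(X,L)\subset(\CP^N,\RP^N)$, an extension $J_1$ of $J$, and a tubular neighborhood $V$ of $L$ in $\RP^N$ with the following property. For each index $\alpha$ there is an orbifold with corners $\T_\alpha$, open in a moduli space of stable $J_1$-holomorphic disks with boundary in $V$. It carries an oriented normally complex orbibundle $E_\alpha$, of even rank $r_\alpha$ additive under splittings, with a metric and a continuous section $s_\alpha$, such that:
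\begin{enumerate}
\item The faces of $\T_\alpha$ are the $\T_{\alpha_1}\times_i\T_{\alpha_2}$. On a face, $(E_\alpha,s_\alpha)$ is identified associatively with the orthogonal direct sum, preserving orientations and normal complex structures.
\item The fibres of $ev_0$ are oriented and have dimension $d_\alpha+r_\alpha$. The boundary orientation of a face is $\epsilon$ times the product orientation.
\item On $ev_0^{-1}(L)$, the zero set of $s_\alpha$ is $\M_{k+1}(\beta)$. It is cut out transversally at regular disks with smooth domain.
\end{enumerate}
\end{theorem}

\subsection{The embedding}
Give $\CP^N$ the Fubini-Study metric and its standard complex structure $J_0$. In this section $n=\dim L$. The positive constants $c,C$ depend only on $n$, and in particular not on $N$.

\begin{proposition}\label{embed}
For every $\varepsilon>0$ there are an odd $N\geq3$, an embedding $(X,L)\subset(\CP^N,\RP^N)$ for which $L$ lifts to $S^N$, and a real endomorphism $\Theta$ of $T\CP^N$ with $\|\Theta\|_{C^1}\leq\varepsilon$, such that the structures
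\[
J_t=(1+t\Theta)J_0(1+t\Theta)^{-1}
\]
satisfy $J_1|_{TX}=J$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$. Cover $X$ by finitely many Darboux balls $\phi_j:B_j\to\C^n$ on which $|(\phi_j)_*J-i|\leq\delta$. We take each ball either disjoint from $L$, or centred on $L$ with $L$ corresponding to $\R^n$. Choose real functions $\chi_j$ supported in $B_j$ with $\sum\chi_j^2=1$.

Fix closed forms, vanishing on $L$, which represent a basis of the integral lattice in $H^2(X,L;\R)$. Rounding the coordinates of $[\kappa\omega]$ gives, for each $\kappa>0$, an integral closed form $\Omega$ which vanishes on $L$, with $\Omega-\kappa\omega$ bounded in $C^3$ independently of $\kappa$. Let $\mathcal L$ be a Hermitian line bundle with curvature $-2\pi i\Omega$ and a parallel unit section along $L$.

Use the metric $\pi\kappa\,\omega(\cdot,J\cdot)$ on $X$ and the coordinate $w=\sqrt{\pi\kappa}\,\phi_j$ on $B_j$. By the Poincar\'e lemma, $\mathcal L|_{B_j}$ has a unitary frame, equal to the given section along $L$, in which the connection is
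\[
d+\tfrac12\textstyle\sum(w_a\,d\bar w_a-\bar w_a\,dw_a)+o(1).
\]
Here and below, $o(1)$ tends to zero with its derivatives as $\kappa\to\infty$ with $\delta$ fixed. Consider
\[
\Psi(w)=e^{-|w|^2/2}\big(w^m/\sqrt{m!}\big)_{m\in\mathbb N^n}\in\ell^2 .
\]
This is a unit vector, real for real $w$, and $|\langle\Psi(w),\Psi(w')\rangle|=e^{-|w-w'|^2/2}$. For the model connection, $\Psi$ is holomorphic, $\nabla\Psi\perp\Psi$, $|\nabla_v\Psi|=|v|$, and the higher covariant derivatives are bounded. These facts are clear at $w=0$, and translation changes $\Psi$ by a gauge transformation and a unitary operator.

The orthogonal sum $\sigma=\bigoplus_j\chi_j\Psi(\sqrt{\pi\kappa}\,\phi_j)$ is a unit section of $\mathcal L\otimes\bigoplus_j\ell^2$, real along $L$. The derivatives of the $\chi_j$ are $o(1)$, and $|\langle\sigma(x),\sigma(y)\rangle|\leq e^{-\operatorname{dist}(x,y)^2/4}$. So for large $\kappa$ the map $\Phi=[\sigma]$ satisfies
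\begin{equation}\label{est}
\begin{gathered}
\tfrac12|v|\leq|d\Phi(v)|\leq2|v|,\qquad|\nabla d\Phi|\leq C,\qquad|\bar\partial\Phi|+|\nabla\bar\partial\Phi|\leq C\delta,\\
\operatorname{dist}(\Phi x,\Phi y)\geq c\min(1,\operatorname{dist}(x,y)).
\end{gathered}
\end{equation}
We keep only $N+1$ coordinates, with $N$ odd and so large that the discarded part is $C^2$-small. Then \eqref{est} still holds, and $\sigma$ lifts $L$ to $S^N$.

Along $X$ put $\Theta=\bar\partial\Phi\circ(\partial\Phi)^{-1}\circ p$, where $p$ is the orthogonal projection onto the image of $\partial\Phi$. Its $C^1$-norm is at most $C\delta$. Since $(1+\Theta)\partial\Phi=d\Phi$, we get $J_1\,d\Phi=d\Phi\,J$.

To extend $\Theta$, view $\CP^N$ as the set of rank one projectors in the Euclidean space of Hermitian matrices. Its second fundamental form is bounded independently of $N$. By \eqref{est} and Taylor's formula, the component of a chord $x-y$ of $X$ normal to $T_yX$ is at most $C|x-y|^2$. Hence the nearest point map $\operatorname{pr}$ onto $X$ is defined, smooth and $2$-Lipschitz on a tube of radius $c$ \cite[4.8, 4.18]{Fed59}. On this tube take $p_y\Theta(\operatorname{pr}y)p_y$, where $p_y$ projects onto $T_y\CP^N$, and cut it off. The result has $C^1$-norm at most $C\delta$.
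\end{proof}

\subsection{Regularity}
The \emph{root} of an irreducible component of a stable disk is its special point nearest to $z_0$. A Cauchy-Riemann operator on a component is \emph{strongly surjective} if it is surjective on the $W^{1,p}$-sections which vanish at the root. If $D=D'+D''$ is the decomposition into complex linear and antilinear parts, we write $D^\tau=D'+\tau D''$ for $\tau\in[0,1]$.

\begin{lemma}\label{bochner}
There is $\varepsilon_0>0$, independent of $N$, with the following property. Let $\|J'-J_0\|_{C^1}\leq\varepsilon_0$, and let $u$ be a $J'$-holomorphic sphere, or disk with boundary on $\RP^N$, with linearized operator $D_u$. Then every $D_u^\tau$ is strongly surjective.
\end{lemma}

\begin{proof}
For a unit vector $z\in\C^{N+1}$ and $v\perp z$, let $\varsigma v$ be $\sum z_j^2$ times the projection of $\bar v$ to $z^\perp$. This defines a $J_0$-antilinear endomorphism of $T\CP^N$, bounded in $C^1$, which is the identity on $T\RP^N$. Then
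\[
h=\tfrac12(1+\varsigma)-\tfrac12J'J_0(1-\varsigma)
\]
satisfies $hJ_0=J'h$ and $\|h-1\|_{C^1}\leq C\varepsilon_0$, and is the identity on $T\RP^N$. Therefore
\[
h^{-1}D_u^\tau h=\nabla^{0,1}+A,\qquad|A|\leq C\varepsilon_0|du|,
\]
where $\nabla$ is the Levi-Civita connection and the boundary condition is unchanged.

Identify the domain with $\C\cup\{\infty\}$ or the upper half plane, with the root at $\infty$. An element of the cokernel is an $L^q$ form $\psi$ of type $(1,0)$ with values in $u^*T^*\CP^N$. Put $w=\psi(\partial_z)$. Since $\partial_z$ is holomorphic and vanishes at $\infty$, the section $w$ is a weak solution of an adjoint equation on the whole compact domain. So $w\in W^{1,p}$, it satisfies the dual real boundary condition, and $|\nabla^{0,1}w|\leq C\varepsilon_0|du||w|$. Moreover $w(\infty)=0$, because otherwise $\psi=w\,dz$ would have a non-integrable double pole.

Now integrate by parts. The boundary term vanishes because $\RP^N$ is totally geodesic. The holomorphic bisectional curvature of $\CP^N$ is bounded below by a positive constant, and $u_y=J_0u_x+O(\varepsilon_0|du|)$. Hence
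\[
\int|\nabla^{1,0}w|^2+c\int|du|^2|w|^2\leq\int|\nabla^{0,1}w|^2\leq C\varepsilon_0^2\int|du|^2|w|^2 .
\]
For small $\varepsilon_0$ this forces $\nabla w=0$. Since $w(\infty)=0$, we get $w=0$.
\end{proof}

Fix the embedding with $\varepsilon$ so small that, for $|t|\leq2$, the structure $J_t$ is tame and satisfies Lemma \ref{bochner}. Let $\F^t_{k,\ell}$ be the space of stable $J_t$-holomorphic disks with $k+1$ boundary marked points and Maslov index $(N+1)\ell$.

\begin{lemma}\label{family}
$\F_{k,\ell}=\bigcup_{t\in[0,1]}\F^t_{k,\ell}$ is a compact smooth orbifold with corners. The map $(ev_0,t)$ to $\RP^N\times[0,1]$ is a submersion on every stratum of disks with a given pattern of boundary nodes. The nodal faces are the fibre products of smaller such spaces.
\end{lemma}

\begin{proof}
Extend $t$ from $[0,1]\subset\RP^1$ to a smooth function $\CP^1\to[-2,2]$. Apply (A1) to $(\CP^N\times\CP^1,\RP^N\times\RP^1)$, with the structure $J_t\oplus i$ and the classes of degree zero on the second factor. The linearized operators are triangular with strongly surjective diagonal entries.
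\end{proof}

\subsection{Proof of Theorem \ref{thick}}

\subsubsection{The defining equation}
Let $\nu=T\CP^N|_X/TX$, with the complex structure induced by $J_1$, and let $\nu_\R=T\RP^N|_L/TL$. Split the projection $q:T\CP^N|_X\to\nu$ so that $\nu_\R$ goes into $T\RP^N$. The exponential map then identifies disk bundles in $(\nu,\nu_\R)$ with neighborhoods $(U,V)$ of $(X,L)$ in $(\CP^N,\RP^N)$. Pull $\nu$ back to $U$, choose a Hermitian connection, and let $\rho$ be the tautological section.

Along $X$ we have $\nabla\rho=q$, which is complex linear. So $\bar\partial\rho$ vanishes on $X$, and by Hadamard's lemma $\bar\partial\rho=-A(\rho)$ for a smooth tensor $A$, real linear in $\rho$. For a $J_1$-holomorphic map $u$ into $U$, the operator
\[
D^\nu_u\xi=\nabla^{0,1}\xi+A(\xi)\circ du
\]
on $(u^*\nu,u^*\nu_\R)$ therefore annihilates $\rho\circ u$. For an arbitrary smooth map $u$ we have
\[
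\nabla^{0,1}(\rho\circ u)+A(\rho\circ u)\circ\partial_{J_1}u=\partial\rho\circ\bar\partial_{J_1}u .
\]
Linearizing at a holomorphic map into $X$ gives $D^\nu_uq=qD_u$. Thus for such maps $D^{\nu,\tau}_u$ is a quotient of $D_u^\tau$, and it is strongly surjective by Lemma \ref{bochner}.

Let $\T_\alpha$ be the set of stable $J_1$-holomorphic disks in $(U,V)$, of class $\beta$ and with $k+1$ marked points, such that:
\begin{itemize}
\item each disk component, together with its trees of spheres, has class in $\G$;
\item all $D^{\nu,\tau}_u$ are strongly surjective on every irreducible component.
\end{itemize}
This set is open by (A2), and it contains $\M_{k+1}(\beta)$. Both conditions are componentwise, so its faces are as claimed.

\subsubsection{The obstruction bundle}
By (A2) the kernels of $D_u^{\nu,\tau}$ form an orbibundle $H$ over $\T_\alpha\times[0,1]$, and evaluation at $z_0$ maps $H$ onto $\nu_\R$. Let $E^\tau$ be the kernel of this evaluation. Its rank $r_\alpha$ is the Maslov index of $(\nu,\nu_\R)$ on $\beta$, which is even because $\nu_\R$ is orientable.

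Choose right inverses $\lambda:\nu_\R\to H$ multiplicatively, by the formula $\lambda=(\lambda_1,\lambda_2\,ev_i\lambda_1)$ on a face. They extend from the boundary by convexity. On a face,
\[
(\xi_1,\xi_2)\mapsto\big(\xi_1,\ \xi_2-\lambda_2\xi_2(z_0)\big)
\]
identifies $E^\tau$ associatively with $E^\tau_1\oplus E^\tau_2$. It carries the section
\[
s=\rho\circ u-\lambda\big(\rho(u(z_0))\big)
\]
of $E^1$ to $(s_1,s_2)$.

If $u(z_0)\in L$, then $s=\rho\circ u$, which vanishes exactly when $u$ maps to $X$. At a disk in $X$ with smooth domain, the derivative of $s$ is induced by $q$. It is onto if the disk is regular in $X$, by the snake lemma. This proves (3).

By relative homotopy invariance of bundles, we can choose multiplicatively a trivialization of $E^\tau$ in the variable $\tau$. Put $E_\alpha=E^0$, carry $s$ over to $E_\alpha$, and choose metrics multiplicatively.

\subsubsection{The normal complex structure}
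An automorphism of a stable disk is the identity on the disk components. Indeed, an automorphism of a disk which has finite order and fixes a boundary point is trivial, and we can proceed outwards from $z_0$. So elements of $\check E_u$ are supported on spheres. Since $D^{\nu,0}$ is complex linear, multiplication by $i$ is a complex structure on $\check E_u$. The identifications on faces respect it.

To get a local trivialization, choose a finite $\Gamma_u$-invariant set of smooth interior points at which evaluation on $E_u$ is injective. Continue these points, and the fibres of $\nu$ at them, equivariantly to nearby disks. Evaluation maps the nearby fibres of $E_\alpha$ to a fixed complex representation, and it is complex linear on sections supported on spheres. Compose it with a normally linear left inverse at $u$.

\subsubsection{Orientations}
Since $L$ lifts to $S^N$, the bundle $T\RP^N|_V$ is stably trivial. By (A3), the space $\tilde F$ of parametrized disks in $(U,V)$ with $u(z_0)$ fixed is oriented. It has even dimension $\mu(\beta)+r_\alpha$. Over $U$, the bundle $T\CP^N$ is the sum of $\nu$ and the pullback of $TX$, compatibly with the real subbundles. We orient $E_\alpha$ so that the difference of the two orientations is the one which the relative spin structure of $L$ gives by (A3). All of these orientations are compatible with gluing.

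Parametrize disks by the upper half plane, with $z_0=\infty$. Orient the fibre $F$ of $ev_0$ by $\tilde F\times\R^k=F\times\mathrm{Aff}$. Here $\R^k$ records $z_1,\dots,z_k$, and the group $\mathrm{Aff}$ of maps $z\mapsto b+az$ has coordinates $(b,a)$.

Near a face, the second disk is inserted by $z\mapsto b+az$, where $b$ is the $i$-th marked point of the first disk and $a>0$ is small. Since $\dim F_2\equiv k_2$ modulo $2$,
\[
\tilde F\times\R^k=\tilde F_1\times\R^{i-1}\times F_2\times\R_b\times\R_a\times\R^{k_1-i}=(-1)^{i+k_2(k_1-i)}\,\R_a\times F_1\times F_2\times\mathrm{Aff}.
\]
The outward normal is $-\partial_a$, which gives the sign $\epsilon$. \qed

\section{Integral Charts}

We first record the structure that the rest of the proof uses. Fibre classes are recalled in (A5).

\begin{definition}\label{system}
A \emph{system} over a space $P$ assigns to each index $\alpha$ a separable metrizable space $M_\alpha$, maps $ev_0,\dots,ev_k:M_\alpha\to P$, and an oriented vector bundle $E_\alpha$ with a section $s_\alpha$. The ranks $r_\alpha$ are even and additive. To each splitting it assigns a proper gluing map $M_{\alpha_1}\times_iM_{\alpha_2}\to M_\alpha$, compatible with evaluation, and an oriented identification of the pullback of $(E_\alpha,s_\alpha)$ with the direct sum. Let $\partial M_\alpha$ be the union of the images of the gluing maps, and $\mathring M_\alpha$ its complement. We require:
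\begin{enumerate}
\item Gluing is associative. Every point is obtained in exactly one way by gluing points of the spaces $\mathring M_{\alpha'}$ along a planar rooted tree.
\item Under $ev_0$, compact sets have locally compact preimages, and the fibres have dimension at most $d_\alpha+r_\alpha$.
\item $\mathring M_\alpha$ has a fibre class $[M_\alpha]$ of degree $d_\alpha+r_\alpha$. Its boundary restricts to $\epsilon\,[M_{\alpha_1}]\times[M_{\alpha_2}]$ on each $\mathring M_{\alpha_1}\times_i\mathring M_{\alpha_2}$.
\end{enumerate}
\end{definition}

Let $P$ be the space of $C^1$-paths $\gamma:[0,1]\to\RP^N$ with $\gamma(1)\in V$. Let $P_L$ be the subspace where $\gamma(1)\in L$. We regard $L\subset P_L$ as the set of constant paths.

\begin{theorem}\label{integral}
There is a system $(M,\hat E,\hat s)$ over $P$ such that:
\begin{enumerate}
\item Over $P_L$, the zero set of $\hat s_\alpha$ is proper, and its inputs lie in $P_L$.
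\item There is a proper map $M_\alpha|_L\to\T_\alpha|_L$ which is a homeomorphism over the disks without automorphisms. Over these disks, $\hat E_\alpha=E_\alpha$ with its orientation, and $\hat s_\alpha$ is homotopic to $s_\alpha$ through sections with the same zero set.
\end{enumerate}
\end{theorem}

\subsection{Transport to algebraic disks}
Choose horizontal lifts $\mathfrak h$ for the submersions $(ev_0,t)$ of Lemma \ref{family}, tangent to the nodal faces. We choose them multiplicatively, by induction on $k+2\ell$, using the formula
\[
\mathfrak h(v)=\big(\mathfrak h_1v,\ \mathfrak h_2\,d(ev_i,t)\,\mathfrak h_1v\big).
\]
They extend from the boundary by a partition of unity.

By compactness, parallel transport along $t\mapsto(\gamma(t),t)$ exists for all $t\in[0,1]$. It is an isomorphism of orbifolds $\Pi_\gamma$ from the fibre of $\F^0$ over $\gamma(0)$ to the fibre of $\F^1$ over $\gamma(1)$, and it is continuous in $\gamma$. While a disk $v$ is transported, its $i$-th marked point traces a $C^1$-path $ev_i(\gamma,v)$. On a face,
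\begin{equation}\label{transport}
\Pi_\gamma(v_1,v_2)=\big(\Pi_\gamma v_1,\ \Pi_{ev_i(\gamma,v_1)}v_2\big).
\end{equation}
From now on we use only the topology of these orbifolds, and we give $\F^0$ its algebraic charts.

\subsection{Clusters}
Let $v\in\F^0$ have automorphism group $\Gamma$. Since $\Gamma$ fixes the disk components, $G=\Gamma\times\Gamma$ acts on the double of $v$. The first factor acts on the spheres of $v$, and the second on their mirror images.

The double is an unobstructed genus zero stable map. Let $S$ be the base of its universal deformation, on which $G$ and complex conjugation act. A chart of $\F^0$ at $v$ consists of the real points of $S$ whose real nodes have non-negative smoothing parameters, with the diagonal action of $\Gamma$ \cite{Zer17}.

If $a$ lies in one factor of $G$ and $\eta\in T_vS$, then $a\eta-\eta$ is a deformation supported on the spheres belonging to that factor. So it is fixed by the other factor. Linearizing the action, we may therefore write near $v$
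\[
S=\C^b\times W\times\overline W,\qquad\F^0=Q\times W/\Gamma .
\]
Here $Q\subset\R^b$ is a product of lines and half lines, and $ev_0$ is among its coordinates. The complex representation $W$ is faithful, because disks with smooth domain are dense and have no automorphisms. At a nearby real point $v'$, the germ of $S$ is the universal deformation of the double of $v'$. The stabilizer of $v'$ in $G$ is $\Gamma_{v'}\times\Gamma_{v'}$, acting as above.

A \emph{cluster} is a subscheme of $S$ which is a limit of free $G$-orbits of points of the chart. Its coordinate ring $R$ is the regular representation of $G$. A cluster supported near the orbit of $v'$ is induced from a cluster for the stabilizer of $v'$. Hence the spaces of clusters glue to a space $\hat\F$ with a proper map to $\F^0$.

Locally $\hat\F=Q\times\operatorname{Hilb}$, where $\operatorname{Hilb}$ is the closure of the set of free orbits in the $\Gamma$-Hilbert scheme of $W$. This is an irreducible complex variety, projective over $W/\Gamma$ and isomorphic to it over the free locus. Two consequences follow.
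\begin{itemize}
\item[(H1)] $ev_0:\hat\F\to\RP^N$ is a fibre bundle, since $O(N+1)$ acts. In each corner stratum of a fibre, the part lying over disks with automorphisms has real codimension at least two.
\item[(H2)] The faces of $\hat\F$ are the fibre products $\hat\F_1\times_i\hat\F_2$, and $R=R_1\otimes R_2$ on them. Indeed, the evaluation maps are invariant, hence constant on clusters. Taking products of clusters is a proper injective map, and it is a bijection on the dense free loci.
\end{itemize}

Put
\[
M_\alpha=\big\{(\gamma,\hat v)\in P\times\hat\F:\ ev_0(v)=\gamma(0),\ \Pi_\gamma v\in\T_\alpha\big\},
\]
where $v$ is the disk underlying $\hat v$. Define $ev_0(\gamma,\hat v)=\gamma$, and let the inputs be the paths $ev_i(\gamma,v)$. By \eqref{transport} and (H2), gluing satisfies Definition \ref{system}(1). The space $M_\alpha$ is open in a bundle over $P$ with compact fibre, which gives Definition \ref{system}(2).

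Orient the disks with smooth domain by Theorem \ref{thick}(2). By (H1) their complement in $\mathring M_\alpha$ has fibrewise codimension at least two, and the same holds on each face. So we get fibre classes satisfying Definition \ref{system}(3).

\subsection{Lifting the obstruction bundle}
Pull $(E_\alpha,s_\alpha)$ back to $M_\alpha$ through $\Pi$. The normal complex structure makes
\[
E_y\otimes\C=(E_y^{\Gamma_y}\otimes\C)\oplus\check E_y\oplus\overline{\check E_y}
\]
a representation of $\Gamma_y\times\Gamma_y$. The first factor acts on the second summand, and the second factor on the third. Normally linear maps are exactly the real maps which are equivariant for this action.

\begin{definition}
A \emph{lift} of $E$ over a subset of $M_\alpha$ consists of:
\begin{itemize}
\item a family $\tilde E$ of free modules over the rings $R$ of the clusters, with compatible actions of $G$ and of conjugation, locally of the form $A\otimes R$ for a representation $A$;
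\item a continuous, real, $\Gamma_y\times\Gamma_y$-equivariant identification of $E_y\otimes\C$ with the fibre of $\tilde E$ at the real point $y$ of the cluster.
\end{itemize}
As with clusters, this notion does not depend on the chart.
\end{definition}

\begin{lemma}\label{lift}
A lift over a closed subset of $M_\alpha$ extends to $M_\alpha$.
\end{lemma}

\begin{proof}
Lifts exist locally: take $(E_y\otimes\C)\otimes R$ in a normally linear trivialization. By induction over a locally finite closed cover, it suffices to glue lifts $\tilde E_1,\tilde E_2$ given over closed sets $Y_1,Y_2$, without changing the first.

The real equivariant module maps $\tilde E_2\to\tilde E_1$ form a vector bundle over $Y_1\cap Y_2$, because $G$ is finite. At any one point, the identity of $E$ is induced by such a map: lift it using freeness, and average. Extending locally and using a partition of unity, we get a map $a$ over $Y_1\cap Y_2$ which induces $1+b$ on $E$ with $|b|<1/2$. By Nakayama's lemma, $a$ is an isomorphism.

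The endomorphism $b$ is normally linear. A normally linear endomorphism of one fibre extends locally, as a constant in a trivialization. So by Michael's selection theorem \cite{Mic56}, averaging and a cutoff, $b$ extends normally linearly to $Y_2$ with $|b|<1$. Compose the identification belonging to $\tilde E_2$ with $1+b$, and glue the two lifts by $a$.
\end{proof}

\subsection{Proof of Theorem \ref{integral}}
By Lemma \ref{lift} we can choose lifts multiplicatively, by the formula $\tilde E=(\tilde E_1\otimes R_2)\oplus(R_1\otimes\tilde E_2)$. Let $\hat E$ be the real part of $\tilde E^G$. Since $R$ is the regular representation, $\hat E$ is an ordinary vector bundle of rank $r_\alpha$. On a face $\hat E=\hat E_1\oplus\hat E_2$, because $R_j^{G_j}=\C$.

Evaluation at $y$ gives a map $\pi:\hat E\to E$. By averaging, its image at $y$ is $E_y^{\Gamma_y}$. In particular $\pi$ is an isomorphism over the free locus. In a local model, $\pi$ is the sum of the identity on the invariant summand and a complex linear map. So the orientation of $E$ over the free locus extends to $\hat E$.

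We now choose sections $\hat s$, multiplicatively for direct sums, such that
\begin{equation}\label{pos}
\hat s=0\ \text{ where } s=0,\qquad\langle\pi\hat s,s\rangle>0\ \text{ where } s\neq0 .
\end{equation}
This condition is preserved by orthogonal sums. The inequality is open and convex, and it can be solved at each point because $s(y)\in E_y^{\Gamma_y}$. A partition of unity therefore solves it on $\{s\neq0\}$. After multiplying by a small positive function, the solution extends continuously by zero.

To match a section given on the boundary, extend that section by Tietze's theorem so that it vanishes on $s^{-1}(0)$. Within $\{s\neq0\}$ the extension satisfies the inequality near the boundary, and there we patch it with the previous solution. The result is continuous, because both sections tend to zero along $s^{-1}(0)$.

Over $P_L$, the zero set of $\hat s$ is the preimage of the compact space $\M_{k+1}(\beta)$. It is closed in a bundle with compact fibre, and its inputs end on $L$. This proves (1). For (2), use the map $(\gamma,\hat v)\mapsto\Pi_\gamma v$ and the linear homotopy from $\pi\hat s$ to $s$. \qed

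\section{Cellular Systems}

Give $L$ the CW structure of (A4) and $L^k$ the product structure. Skeleta are written $L^{(j)}$, and they are empty for $j<0$. For a system over $L$, let $Z_\alpha$ be the zero set of the section and put $Z^j_\alpha=Z_\alpha\cap ev_0^{-1}(L^{(j)})$.

\begin{definition}
A system over $L$ is \emph{cellular} if every $Z_\alpha$ is compact and the inputs map $Z_\alpha^j$ into $(L^k)^{(j+d_\alpha)}$ for all $j$.
\end{definition}

For a splitting we have $d_{\alpha_1}+d_{\alpha_2}=d_\alpha-1$. So if the cellular condition holds for the smaller indices, then:
\begin{equation}\label{bdry}
\text{a point of $Z_\alpha^j$ glued from $e+1$ pieces has its inputs in }(L^k)^{(j+d_\alpha-e)}.
\end{equation}

Moving an input changes the fibre products, and hence the boundaries of all later spaces. We absorb this change in a collar.

\subsection{Deformations}
A \emph{deformation} of a system $M$ over $P$ is a system $\tilde M$ over $P\times[0,1]$ whose evaluation maps have a common second component $t$, and whose restriction to $t=0$ is $M$.

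Suppose that $\tilde M$ has been constructed for the indices smaller than $\alpha$, and put $D=d_\alpha+r_\alpha$. Take the disjoint union of the fibre products of the $\tilde M_{\alpha'}$ along all trees of total index $\alpha$ with at least two vertices. Let $B$ be the quotient which identifies points with the same decomposition into interior points. The quotient map is proper with finite fibres, so $B$ is metrizable. It inherits evaluation maps, a bundle and a section. Write $B^t$ for its part at time $t$. Then $B^0=\partial M_\alpha$.

The stratum of $B$ belonging to a tree with $e$ edges has fibres of dimension at most $D-e$ over $P\times[0,1]$. Give the strata with $e=1$ the classes $\epsilon[\tilde M_{\alpha_1}]\times[\tilde M_{\alpha_2}]$. Each stratum with $e=2$ occurs twice in their boundaries. The two signs are opposite; this is the identity $\partial^2=0$ in the $A_\infty$-operad. Hence we get a fibre class $[B]$ of degree $D-1$.

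Set
\[
Y=M_\alpha\cup_{B^0}B,
\]
with evaluation maps to $P$. Let $\theta:Y\to[0,1]$ be zero on $M_\alpha$ and the time coordinate on $B$. The boundaries of $[M_\alpha]$ and $[(0,1)]\times[B]$ cancel along $B^0$. So these classes define a fibre class on $Y\setminus B^1$ over $P$, with boundary $[B^1]$.

\begin{lemma}\label{step}
Given any homotopy of the section and the inputs on $Y$ which is stationary on $B^1$, the deformation extends to the index $\alpha$ so that its part at $t=1$ is $Y$ with the end of this homotopy.
\end{lemma}

\begin{proof}
Put $\tilde M_\alpha=\{(y,t):\theta(y)\leq t\}$, with boundary $\{(y,\theta(y)):y\in B\}\cong B$. Its interior is open in $(Y\setminus B^1)\times[0,1]$. It therefore inherits a fibre class, whose boundary is $[B]$.

At $(y,t)$ use the section and the inputs given by the homotopy at time
\[
t\,\frac{t-\theta(y)}{1-\theta(y)} .
\]
This time is $0$ on the boundary and at $t=0$, and it is $1$ at $t=1$. It is undefined only on $B^1$, where the homotopy is stationary. So the resulting maps are continuous.
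\end{proof}

\subsection{Two applications}

\begin{proposition}\label{cell}
The system of Theorem \ref{integral} can be deformed and restricted to a system over $L$ with compact zero sets. The latter can be deformed, through systems with compact zero sets, to a cellular system.
\end{proposition}

\begin{proof}
Shrinking each path to its endpoint, and then retracting $V$ radially, is a strong deformation retraction of $P$ onto $L$ which preserves $P_L$. In Lemma \ref{step}, apply this retraction to the inputs and leave the section unchanged. By induction the inputs on $B^1$ already lie in $L$, so the homotopy is stationary there.

Property (1) of Theorem \ref{integral} passes to fibre products, hence to $B$, $Y$ and $\tilde M_\alpha$. At $t=1$ all inputs lie in $L$. Restricting to $ev_0^{-1}(L)$ gives a system over $L$ with compact zero sets.

Now apply Lemma \ref{step} to this new system. Suppose that the smaller indices are cellular at $t=1$ and have compact zero sets over $L\times[0,1]$. Then the zero set in $Y$ is compact. The part of $Y$ over $L^{(j)}$ has dimension at most $j+d_\alpha+r_\alpha$. By Lemma \ref{general}(1), a compactly supported change of the section, vanishing on $B^1$, makes
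\[
\dim(Z^j\setminus B^1)\leq j+d_\alpha\qquad\text{for all }j .
\]
By \eqref{bdry}, the inputs already have the required property on $Z^j\cap B^1$.

For $j=0,1,\dots$ in turn, use Lemma \ref{general}(2) to push the inputs on $Z^j$ into $(L^k)^{(j+d_\alpha)}$, relative to $Z^{j-1}\cup(Z^j\cap B^1)$. Extend each homotopy to $Y$, relative to $B^1$, by Borsuk's homotopy extension theorem. Zero sets stay compact throughout.
\end{proof}

\section{The Fukaya Algebra over $\Z$}

Fix the cellular system of Proposition \ref{cell}, and let $(C,\partial)$ be the cellular chain complex of $L$. Then $C^{\otimes k}$ is the cellular complex of $L^k$, and the dual of $C$ is $CM(f;\Z)$. We use Borel-Moore homology and the Koszul sign rule.

Let $e(E_\alpha,s_\alpha)$ be the pullback of the Thom class by the section. It is supported on $Z_\alpha$. For an oriented open $j$-cell $x$, form
\[
\zeta_\alpha(x)=e(E_\alpha,s_\alpha)\cap\big([M_\alpha]\times[x]\big)\in H_{j+d_\alpha}\big(Z^j_\alpha,\ Z_\alpha^{j-1}\cup(Z^j_\alpha\cap\partial M_\alpha)\big).
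\]
By cellularity and \eqref{bdry}, the inputs map this pair to $\big((L^k)^{(j+d_\alpha)},(L^k)^{(j+d_\alpha-1)}\big)$. Let $\Delta_\alpha(x)\in C^{\otimes k}$ be the image of $\zeta_\alpha(x)$. Its coefficients are integers. They are the virtual counts of disks with output on $x$ and with inputs at the centres of given cells.

\begin{lemma}\label{stokes}
Summing over the splittings of $\alpha$,
\[
\partial\Delta_\alpha-(-1)^{d_\alpha}\Delta_\alpha\partial=\sum\epsilon\,(-1)^{d_{\alpha_1}d_{\alpha_2}}\big(1^{\otimes i-1}\otimes\Delta_{\alpha_2}\otimes1^{\otimes k_1-i}\big)\Delta_{\alpha_1}.
\]
\end{lemma}

\begin{proof}
By naturality of the connecting homomorphism, $\partial\Delta_\alpha(x)$ is the image of $\partial\zeta_\alpha(x)$. By \eqref{bdry}, the corners over $x$, the faces over $L^{(j-1)}$ and the set $Z_\alpha^{j-2}$ all map to the $(j+d_\alpha-2)$-skeleton, so they do not contribute. The part of $\partial\zeta_\alpha(x)$ over $\partial x$ gives $(-1)^{d_\alpha}\Delta_\alpha\partial x$. Each open face contributes $\epsilon$ times the image of
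\[
\big(e(E_{\alpha_1},s_{\alpha_1})\cup e(E_{\alpha_2},s_{\alpha_2})\big)\cap\big([M_{\alpha_1}]\times[M_{\alpha_2}]\times[x]\big).
\]

Fix an open cell $y_1\times\dots\times y_k$ of dimension $j+d_\alpha-1$. Consider a zero on the face whose inputs lie in this cell, and let $w$ be the cell containing the value at its node. Cellularity of the two factors gives
\[
|w|+\sum_{a<i}|y_a|+\sum_{a\geq i+k_2}|y_a|\leq j+d_{\alpha_1},\qquad\sum_{i\leq a<i+k_2}|y_a|\leq|w|+d_{\alpha_2}.
\]
Both are equalities, since their sum is. So the set of these zeros is a disjoint union, over the cells $w$ of one fixed dimension, of fibre products over $w$.

On each piece, push forward first along the second factor. By base change and the projection formula, the contribution is the coefficient of $y_i\otimes\dots\otimes y_{i+k_2-1}$ in $\Delta_{\alpha_2}(w)$, times the corresponding coefficient of $\Delta_{\alpha_1}(x)$.

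The ranks $r_\alpha$ are even, so signs arise only from moving $[M_{\alpha_2}]$. Moving it past $[M_{\alpha_1}]$ gives $(-1)^{d_{\alpha_1}d_{\alpha_2}}$. Moving it past $y_1,\dots,y_{i-1}$ gives the Koszul sign of $1^{\otimes i-1}\otimes\Delta_{\alpha_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m_{0,0}=0$, let $m_{1,0}$ be the dual differential, and for each index put
\[
m_{k,\beta}=(-1)^k\Delta_{(k,\beta)}^*,
\]
where $*$ is the graded transpose. This map has degree $-d_\alpha=2-k-\mu(\beta)$.

Transposition commutes with the differentials on spaces of homomorphisms. It reverses a composition, with the sign $(-1)^{d_{\alpha_1}d_{\alpha_2}}$. Since $k=k_1+k_2-1$ and $d_\alpha\equiv k$ modulo $2$, Lemma \ref{stokes} becomes
\[
\sum_{\substack{k_1+k_2=k+1\\ \beta_1+\beta_2=\beta}}\ \sum_{i=1}^{k_1}(-1)^{i-1+k_2(k_1-i)}\,m_{k_1,\beta_1}\big(1^{\otimes i-1}\otimes m_{k_2,\beta_2}\otimes1^{\otimes k_1-i}\big)=0,
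\]
where the terms containing $m_{1,0}$ are now included. These are the $A_\infty$-relations with the signs of \cite{Kel01}. Suspension converts them to the signs of \cite{FOOO09,Rab24}.

The monoid $\G$ is finite below each area bound. So the series $m_k$ converge, and the structure is gapped and filtered. An $A_{n,K}$-structure consists of an initial segment of the operations and relations. Hence every truncation is one, and the full structure extends it.

For (1), the space of index $(2,0)$ is $L$ itself, with the zero bundle. Its inputs form a cellular approximation of the diagonal, so $m_{2,0}$ induces the cup product.

For (2), the index $(0,\beta)$ has no splittings and no inputs. Proposition \ref{cell} therefore changes only the section, within a compact set. So $m_{0,\beta}$ represents the pushforward under $ev_0$ of the compactly supported Euler class of $(\hat E,\hat s)$. By Theorems \ref{integral}(2) and \ref{thick}(3), this Euler class is dual to $[\M_1(\beta)]$.
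\end{proof}

\appendix
\section{Standard Results}

\subsection{Disks and Morse theory}
We quote four results. None of them involves a virtual class or a perturbation.

\textbf{(A1) Regular moduli spaces.} Consider a closed relatively spin Lagrangian in a closed symplectic manifold with a tame almost complex structure, and a set of classes closed under disk bubbling. Suppose that the linearized operator is strongly surjective on every component of every stable disk in these classes. Then the moduli spaces are compact smooth orbifolds with corners. The evaluation maps are smooth, and $ev_0$ is a submersion on each corner stratum. The normalized boundary is diffeomorphic to the disjoint union of the fibre products, compatibly at corners.

This is \cite[Theorem 7.1]{FOOO18} and its boundary-compatible form \cite{FOOO24}, with all obstruction spaces equal to zero. These references also ask that automorphisms act effectively on the kernel modulo reparametrization, which holds in Lemma \ref{family}. Indeed, a non-trivial automorphism moves or rotates a sphere of some degree $d>0$. On that sphere, the kernel elements vanishing at the root form a space of dimension $2(N+1)d$. A rotation fixes at most half of it, and the reparametrizations have dimension $4$.

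\textbf{(A2) Linear gluing.} Consider real Cauchy-Riemann operators with totally real boundary conditions, pulled back from data on the target over a family of stable disks. Strong surjectivity on all components is an open condition. Where it holds, the kernels form an orbibundle on which evaluation at points is continuous. On a nodal disk the kernel consists of the sections which match at the nodes. See \cite[Chapter 10]{MS12} and \cite[Chapters 7--8]{FOOO09}.

\textbf{(A3) Orientations.} A relative spin structure on the boundary condition orients the determinant lines of these operators, restricted to sections vanishing at $z_0$. The orientations are continuous in families and multiplicative under gluing at boundary nodes \cite[Chapter 8]{FOOO09}.

\textbf{(A4) Morse cells.} The unstable manifolds of a Morse-Smale pair on a closed manifold are the open cells of a CW structure, whose cellular complex is the Morse complex \cite[Theorems 9.1 and 9.3]{Qin}.

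\subsection{Topology}
Dimension means covering dimension, and a space of negative dimension is empty. For a map of compact metric spaces, the dimension of the source is at most that of the target plus the largest dimension of a fibre. A metric space which is a countable union of closed sets of dimension at most $m$ has dimension at most $m$ \cite{Eng78}.

\textbf{(A5) Fibre classes.} Let $p:Y\to P$ have fibres of dimension at most $D$, and suppose that compact sets have locally compact preimages. A \emph{fibre class} of degree $D$ is a family of homomorphisms $H^D_c(p^{-1}(b))\to\Z$ which, over each compact subset of $P$, is a morphism of sheaves $R^Dp_!\Z\to\Z$. For example, a continuously oriented family of $D$-manifolds has one.

Since $R^qp_!\Z=0$ for $q>D$, a fibre class is the same as a bivariant class $Rp_!\Z\to\Z[-D]$. Fibre classes can therefore be pulled back, composed, restricted to open sets, and multiplied with Borel-Moore classes of the base. These operations obey base change, the projection formula and the Leibniz rule \cite{FM81}. We write the fibre first in a product with the base, and the outer disk first in a product over a splitting.

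Let $A\subset Y$ be closed, with fibres of dimension at most $D-1$. By the exact sequence for $p_!$, a class on $Y\setminus A$ has a boundary class on $A$, and it extends to $Y$ if and only if this boundary vanishes. The extension is unique. It always exists if the fibres of $A$ have dimension at most $D-2$.

\begin{lemma}\label{general}
\begin{enumerate}
\item Let $Y$ be locally compact, separable and metrizable, and let $A$ and $Y_1,\dots,Y_a$ be closed subsets with $\dim Y_j\leq m_j$. Let $s$ be a section of a rank $r$ bundle, with compact zero set. Then $s$ has arbitrarily small compactly supported perturbations, unchanged on $A$, whose zero sets $Z$ satisfy $\dim((Z\cap Y_j)\setminus A)\leq m_j-r$.
\item Let $Z$ be compact and metrizable, and let $A$ be a closed subset with $\dim(Z\setminus A)\leq m$. Any map from $Z$ to a finite CW complex which takes $A$ into the $m$-skeleton is homotopic, relative to $A$, to a map into the $m$-skeleton.
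\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be compact and metrizable with $\dim K\leq m$. Consider the maps $K\to\R^r$ whose zero set has an open cover of mesh less than $\delta$ and order at most $m-r+1$. They form an open set. This set is dense: approximate a given map by a generic piecewise linear map on the nerve of a fine cover of order at most $m+1$. So a generic map has a zero set of dimension at most $m-r$.

Now take a relatively compact open neighborhood $O$ of $s^{-1}(0)$. Cover each $(O\cap Y_j)\setminus A$ by countably many compact subsets $K$ over which the bundle is trivial. Consider the Banach space of sections vanishing outside $O\setminus A$. Restriction from this space to each $K$ is onto, hence open. Baire's theorem and the countable sum theorem finish the proof.

(2) Treat the cells of dimension $r>m$ in decreasing order of dimension. By (1), a small perturbation near the preimage of the centre of such a cell avoids that centre. Then retract radially.
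\end{proof}

\begin{thebibliography}{FOOO24}
\bibitem[AB24]{AB24} M. Abouzaid and S. Bai, \emph{Bordism and resolution of singularities}, arXiv:2412.04451.
\bibitem[AMS21]{AMS21} M. Abouzaid, M. McLean and I. Smith, \emph{Complex cobordism, Hamiltonian loops and global Kuranishi charts}, arXiv:2110.14320.
\bibitem[BU00]{BU00} D. Borthwick and A. Uribe, \emph{Nearly K\"ahlerian embeddings of symplectic manifolds}, Asian J. Math. 4 (2000).
\bibitem[BV73]{BV73} J. M. Boardman and R. M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, 1973.
\bibitem[BX22a]{BX22a} S. Bai and G. Xu, \emph{Arnold conjecture over integers}, arXiv:2209.08599.
\bibitem[BX22b]{BX22b} S. Bai and G. Xu, \emph{A new transversality condition on orbifolds and integer-valued Gromov-Witten type invariants}, arXiv:2201.02688.
\bibitem[Don96]{Don96} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).
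\bibitem[Eng78]{Eng78} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.
\bibitem[Fed59]{Fed59} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. 93 (1959).
\bibitem[FM81]{FM81} W. Fulton and R. MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. 243 (1981).
\bibitem[FO01]{FO01} K. Fukaya and K. Ono, \emph{Floer homology and Gromov-Witten invariant over integer of general symplectic manifolds: summary}, Adv. Stud. Pure Math. 31 (2001).
\bibitem[FOOO09]{FOOO09} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction, I and II}, AMS/IP, 2009.
\bibitem[FOOO13]{FOOO13} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Floer theory over integers: spherically positive symplectic manifolds}, Pure Appl. Math. Q. 9 (2013).
\bibitem[FOOO18]{FOOO18} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Construction of Kuranishi structures on the moduli spaces of pseudo-holomorphic disks: I}, Surveys in Differential Geometry 22 (2018); corrigendum, arXiv:2403.19683.
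\bibitem[FOOO24]{FOOO24} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Construction of Kuranishi structures on the moduli spaces of pseudo-holomorphic disks: II}, Adv. Math. 442 (2024); arXiv:1808.06106.
\bibitem[IN96]{IN96} Y. Ito and I. Nakamura, \emph{McKay correspondence and Hilbert schemes}, Proc. Japan Acad. Ser. A 72 (1996).
\bibitem[Kel01]{Kel01} B. Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. 3 (2001).
\bibitem[Kon95]{Kon95} M. Kontsevich, \emph{Enumeration of rational curves via torus actions}, in The moduli space of curves, Progr. Math. 129, 1995.
\bibitem[Mic56]{Mic56} E. Michael, \emph{Continuous selections I}, Ann. of Math. 63 (1956).
\bibitem[MPS02]{MPS02} V. Mu\~noz, F. Presas and I. Sols, \emph{Almost holomorphic embeddings in Grassmannians with applications to singular symplectic submanifolds}, J. Reine Angew. Math. 547 (2002).
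\bibitem[MS12]{MS12} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, AMS, 2012.
\bibitem[Par13]{Par13} B. Parker, \emph{Integral counts of pseudo-holomorphic curves}, arXiv:1309.0585.
\bibitem[Qin21]{Qin} L. Qin, \emph{An application of topological equivalence to Morse theory}, J. Fixed Point Theory Appl. 23 (2021); arXiv:1102.2838.
\bibitem[Rab24]{Rab24} M. Rabah, \emph{Fukaya algebra over $\Z$}, arXiv:2411.14657.
\bibitem[Rab26]{Rab26} M. Rabah, \emph{A Lagrangian Floer theory over the integers and finite fields}, arXiv:2611.16410.
\bibitem[Zer17]{Zer17} A. Netser Zernik, \emph{Moduli of open stable maps to a homogeneous space}, arXiv:1709.07402.
\end{thebibliography}
\end{document}
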